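\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\LL}{\mathbb{L}^{3,1}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\g}{\tilde g}
\newcommand{\Lb}{\underline{L}}
\newcommand{\Hb}{\underline{H}}
\newcommand{\pa}{\partial}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Positivity and rigidity of the Bondi mass]
{A short proof of positivity and rigidity of the Bondi mass in Bondi's radiating spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Huang, Yau and Zhang on the Bondi mass of radiating vacuum spacetimes, including the case of equality and without their conditions on the radiation. Positivity and rigidity both follow from a linear boundary value problem on a compact hypersurface and a pointwise formula for the mass aspect.
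\end{abstract}

\maketitle

\section{Introduction}

An isolated gravitating system loses energy by emitting waves. Bondi, van der Burg, Metzner and Sachs \cite{BBM,S,vdB} measured what is left at retarded time $u$ by an energy-momentum vector $(m_0,m)$, obtained by integrating a function $M$, the {\it mass aspect}, over the sphere at infinity. The positive mass theorem at null infinity says that $m_0\ge|m|$, and that equality forces flatness.

Arguments for this were given in the early 1980s, by Schoen and Yau \cite{SY} with Jang's equation and by several authors \cite{HP,LV,AH,GHHP,RT} with Witten's spinors \cite{W}. Later writers \cite{CJL,HYZ} regarded the early arguments as incomplete. Chru\'sciel, Jezierski and \L\c{e}ski \cite{CJL} gave a full proof of the inequality, through a long asymptotic analysis of Witten's argument on a hyperboloidal hypersurface. Huang, Yau and Zhang \cite{HYZ} proved the inequality and rigidity for $u\le u_0$ when, at time $u_0$, either a modified mass aspect is constant or the shear vanishes. They combine computer-assisted expansions with earlier positive mass theorems.

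Rigidity has needed separate work. If $(m_0,m)$ is null, Witten's method produces only one parallel spinor, and one parallel spinor does not force the curvature to vanish. Ashtekar and Horowitz \cite{AH} first argued that this case does not occur. Hirsch, Jang and Zhang \cite{HJZ} excluded it for hyperboloidal data of decay order greater than $3/2$, using decay estimates on the level sets of a spacetime harmonic function. A rigidity theorem for vanishing Bondi mass, based on Killing developments, is due to Chru\'sciel and Tod \cite{CT}.

The closest predecessor of our proof is the argument of Ludvigsen and Vickers \cite{LV}. From it we take the idea of solving Witten's equation on a compact hypersurface only, the two equations for the spinor on a null cone, and the monotonicity in Lemma \ref{mono}. Lemma \ref{compact} is the positivity mechanism of \cite{LV} and of Dougan and Mason \cite{DM}, with the horizon boundary conditions of \cite{GHHP}. We prove these ingredients in full.

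What we add is Lemma \ref{limit} and the use made of it. A first-order computation, done by hand from the Bondi metric, shows that Witten's boundary {\it integrand}, and not just its integral, tends to a multiple of $M$. This integrand is zero for a parallel spinor. So a single parallel spinor gives $M=0$, which gives the second parallel spinor. The null case thus takes a few lines, with no study of the curvature at infinity, of level sets or of Killing developments. The proof also needs no analysis on a noncompact manifold, no expansion of hyperboloidal initial data and no other positive mass theorem. Integration along the cone is used only in the case of equality. As in \cite{HYZ}, expansions with logarithms are not considered.

Section 2 recalls the Bondi metric. Section 3 states the global hypothesis and reduces it to compact hypersurfaces. Section 4 proves Witten's inequality on such a hypersurface. Section 5 proves the main theorem, which contains Theorems 4.1 and 5.1 of \cite{HYZ}. Section 6 deduces the version for the modified energy-momentum, Theorem 6.1 of \cite{HYZ}.

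\section{Bondi's radiating spacetimes}

Let $(\LL,\g)$ be a smooth time-oriented vacuum spacetime with Levi-Civita connection $\nabla$. Suppose that for large $r$
\begin{equation}\label{metric}
\g=\frac Vr e^{2\beta}du^2-2e^{2\beta}du\,dr+r^2q_{AB}(dx^A-Y^Adu)(dx^B-Y^Bdu).
\end{equation}
Here $(x^A)=(\theta,\psi)$ are polar coordinates on the unit sphere $S^2$, and the metric $q$ has the round area form $dS$. This is the metric of \cite{HYZ}, with $Y=U\pa_\theta+W\csc\theta\,\pa_\psi$. In the frame $(\pa_\theta,\csc\theta\,\pa_\psi)$, the expansions of \cite{BBM,S,vdB} begin with
\begin{equation}\label{exp}
\begin{aligned}
q&=I+\frac2r\begin{pmatrix}c&d\\ d&-c\end{pmatrix}+O(r^{-2}),&\qquad \beta&=O(r^{-2}),\\
Y&=-\frac{\Lambda}{r^2}+O(r^{-3}),& V&=-r+2M+O(r^{-1}).
\end{aligned}
\end{equation}
The coefficients depend on $(u,\theta,\psi)$, and $\Lambda$ has components
\[
l_1=\pa_\theta c+2c\cot\theta+\csc\theta\,\pa_\psi d,\qquad
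l_2=\pa_\theta d+2d\cot\theta-\csc\theta\,\pa_\psi c .
\]
As usual, \eqref{exp} are expansions of smooth tensor fields on $S^2$, locally uniform in $u$, which may be differentiated term by term. Conditions A and B of \cite{HYZ}, which concern the polar coordinates, are then automatic. We return to them in Section 6.

Let $n=(n^1,n^2,n^3)$ be the position vector of $S^2\subset\mathbb R^3$, and let $n^0=1$. The Bondi energy-momentum is
\[
m_\nu(u)=\frac1{4\pi}\int_{S^2}M(u,\cdot)\,n^\nu\,dS,\qquad m=(m_1,m_2,m_3).
\]

The sphere $S_{u,r}$ of constant $u$ and $r$ has the future null normals
\[
L=e^{-2\beta}\pa_r=-\nabla u,\qquad \Lb=2(\pa_u+Y)+\frac Vr\pa_r,
\]
with $\g(L,\Lb)=-2$ and $\nabla_LL=0$. Its area form is $r^2dS$, so its expansions along $L$ and $\Lb$ are
\begin{equation}\label{H}
H=\frac{2e^{-2\beta}}r,\qquad
\Hb=\frac{2V}{r^2}+2\dv Y=-\frac2r+\frac{4M-2\dv\Lambda}{r^2}+O(r^{-3}).
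\end{equation}
Since $L$ is a gradient, $\nabla L=\half\mathcal L_L\g$. Evaluating this on $(\pa_A,\Lb)$ gives
\begin{equation}\label{torsion}
\g(\nabla_{\pa_A}L,\Lb)=2\pa_A\beta-e^{-2\beta}r^2q_{AB}\,\pa_rY^B=-\frac{2\Lambda_A}r+O(r^{-2}).
\end{equation}

\section{Asymptotically null spacelike hypersurfaces}

The Schwarzschild metric of negative mass shows that a hypothesis on the interior is needed. In \cite{HYZ} it is implicit: the proofs take place on a complete spacelike hypersurface, possibly with apparent horizons, whose end is
\begin{equation}\label{hyp}
u=u_0+\sqrt{1+r^2}-r+O(r^{-3}).
\end{equation}
We make this explicit, and allow a more general end.

Along the boundary of a spacelike hypersurface, let $e_0$ be the future unit normal and $e_3$ the unit conormal pointing out of the hypersurface. Let $H$ and $\Hb$ be the expansions of the boundary along $e_0+e_3$ and $e_0-e_3$. We call a boundary component a {\it horizon} if $H\ge0$ on all of it or $\Hb\le0$ on all of it. Past and future apparent horizons are the cases $H=0$ and $\Hb=0$.

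\begin{definition}
A slice at time $u_0$ is a connected oriented spacelike hypersurface $\X$ whose boundary components, if any, are horizons, and which is the union of a compact set and a graph $u=f(r,\theta,\psi)$, $r\ge r_0$, where $f>u_0$ and $f\to u_0$ uniformly as $r\to\infty$.
\end{definition}

\begin{lemma}\label{cap}
Let $p$ be a point of a slice $\X$ at time $u_0$, and let $u_1\le u_0$. For every large $R$ there is a compact connected oriented immersed spacelike hypersurface $\Omega\ni p$ whose boundary consists of horizons and $S_{u_1,R}$, such that $e_0+e_3$ is a positive multiple of $L$ on $S_{u_1,R}$.
\end{lemma}

\begin{proof}
Cut off the end at $r=R$ and replace $f$ by $\min\{f,u_1+R-r\}$. This function equals $f$ for $r\le R-\sup(f-u_1)$, and equals $u_1+R-r$ near $r=R$. For large $r$, the covector $d(u+r)$ and the vector $\pa_u$ are timelike by \eqref{exp}. At the corner, the timelike covectors $d(u-f)$ and $d(u+r)$ are both positive on $\pa_u$, so their convex combinations are timelike. Hence the graph of a sufficiently close regularized minimum is smooth and spacelike. On $S_{u_1,R}$ we have $\g(L,e_3)=-du(e_3)>0$, which gives the last assertion.
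\end{proof}

Slices enter only through this lemma, so further asymptotically flat or hyperboloidal ends can be allowed. One cuts them off along large spheres, which are horizons in our sense. Orientability can also be dropped: on the orientation cover of $\Omega$, the second copy of $S_{u_1,R}$ has $H>0$ and counts as a horizon.

\section{Witten's method on a compact hypersurface}

We use two-component spinors. They exist along any oriented spacelike hypersurface, since oriented $3$-manifolds are parallelizable. In an oriented orthonormal frame $e_0,\dots,e_3$, a spinor is a column $\Phi=(\phi,\chi)$. A vector $X$ defines the Hermitian form
\[
\langle\Phi,\Psi\rangle_X=\Phi^*\Big(\sum_\nu X^\nu\sigma_\nu\Big)\Psi,\qquad
\sum_\nu X^\nu\sigma_\nu=\begin{pmatrix}X^0+X^3&X^1-iX^2\\ X^1+iX^2&X^0-X^3\end{pmatrix}.
\]
The spin connection is the trace-free connection for which this pairing is parallel. Write $\nabla_X\Phi=(\phi_X,\chi_X)$, $L=e_0+e_3$, $\Lb=e_0-e_3$ and $Z=e_1+ie_2$. Then
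\begin{equation}\label{conn}
\begin{aligned}
\phi_X&=X\phi+a(X)\phi-\half\g(\nabla_XL,\bar Z)\chi,\\
\chi_X&=X\chi-a(X)\chi-\half\g(\nabla_X\Lb,Z)\phi,
\end{aligned}
\end{equation}
where $4a(X)=\g(\nabla_XL,\Lb)+\g(\nabla_XZ,\bar Z)$.

The two-form of Witten and Nester \cite{W,N} is
\[
\omega_\Phi(X_1,X_2)=\im\big(\langle\Phi,\nabla_{X_1}\Phi\rangle_{X_2}-\langle\Phi,\nabla_{X_2}\Phi\rangle_{X_1}\big).
\]
In vacuum it satisfies
\begin{equation}\label{dw}
d\omega_\Phi(X_1,X_2,X_3)=2\sum_{\rm cyclic}\im\langle\nabla_{X_1}\Phi,\nabla_{X_2}\Phi\rangle_{X_3}.
\end{equation}
Indeed, differentiation gives the right side plus a curvature three-form. On $(e_1,e_2,e_3)$ the latter is $\im\sum w_{jk}\Phi^*\sigma_j\sigma_k\Phi$, where $(w_{jk})$ is a multiple of the self-dual Weyl matrix. That matrix is symmetric and trace-free, so the sum is zero. The frame being arbitrary, the three-form vanishes.

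On a spacelike hypersurface with normal $e_0$, put $D=\sum_{j=1}^3\sigma_j\nabla_{e_j}$. Since $\sigma_1\sigma_2=i\sigma_3$ and cyclically, \eqref{dw} becomes
\begin{equation}\label{witten}
d\omega_\Phi(e_1,e_2,e_3)=|\nabla\Phi|^2-|D\Phi|^2 .
\end{equation}

Now let $e_1,e_2$ be tangent to a closed surface $\Sigma$. Another such frame, with the same orientation of $\Sigma$, differs by a rotation and a normal boost, and these only multiply $\phi$ and $\chi$ by nonzero functions. We have $\g(\nabla_ZL,\bar Z)=H$, $\g(\nabla_{\bar Z}\Lb,Z)=\Hb$ and $\g(\nabla_ZZ,\bar Z)=2\dv Z$, with the divergence taken on $\Sigma$. So \eqref{conn} gives
\begin{equation}\label{T}
\begin{gathered}
\phi_Z=T\phi-\half H\chi,\qquad \chi_{\bar Z}=-T^*\chi-\half\Hb\phi,\\
T=Z+\half\dv Z+\tfrac14\g(\nabla_ZL,\Lb),
\end{gathered}
\end{equation}
where $T^*$ is the formal adjoint of $T$. From the definition of $\omega_\Phi$,
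\begin{equation}\label{density}
\omega_\Phi(e_1,e_2)=\re(\bar\chi\,\phi_Z-\bar\phi\,\chi_{\bar Z}),
\end{equation}
and therefore
\begin{equation}\label{bdry}
\int_\Sigma\omega_\Phi=\int_\Sigma\Big(2\re(\bar\chi\,T\phi)-\half H|\chi|^2+\half\Hb|\phi|^2\Big).
\end{equation}

The only analytic result we quote is the Fredholm alternative for local elliptic boundary conditions \cite[Sections 7 and 8]{BB}. Let $D$ be a Dirac-type operator with symbol $\sigma$ on a compact manifold whose boundary has unit conormal $\nu$. Let $B$ be a subbundle over the boundary such that $\sigma(\nu)^{-1}\sigma(\eta)$ interchanges $B$ and $B^\perp$ for all tangential $\eta\neq0$. Suppose that $D^*\Psi=0$ has no nonzero smooth solution with boundary values in $(\sigma(\nu)B)^\perp$. Then for every smooth $F$, the equation $D\Psi=F$ has a smooth solution with boundary values in $B$.

\begin{lemma}\label{compact}
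Let $\Omega$ be a compact connected oriented spacelike hypersurface whose boundary consists of horizons and a surface $\Sigma$ with $H>0$. Let $\Phi=(\phi,\chi)$ be a spinor along $\Sigma$ with $\phi_Z=0$. Then $\int_\Sigma\omega_\Phi\ge0$. If equality holds, $\Phi$ extends to a parallel spinor along $\Omega$.
\end{lemma}

\begin{proof}
We look for $\Psi=(\phi',\chi')$ with $D\Psi=0$ on $\Omega$ and
\[
\phi'=\phi\ \text{ on }\Sigma,\qquad \phi'=0\ \text{ on horizons with }H\ge0,
\]
and $\chi'=0$ on the remaining horizons. For such a $\Psi$, each horizon contributes a nonpositive amount to $\int_{\pa\Omega}\omega_\Psi$, by \eqref{bdry}. On $\Sigma$ we substitute $T\phi=\half H\chi$ in \eqref{bdry} and complete the square. Stokes' theorem and \eqref{witten} then give
\begin{equation}\label{main}
\int_\Omega|\nabla\Psi|^2+\frac12\int_\Sigma H|\chi'-\chi|^2\le\int_\Sigma\omega_\Phi .
\end{equation}
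Both assertions follow, once we know that $\Psi$ exists.

Taking $\Phi=0$ in \eqref{main} shows that a solution of the homogeneous problem is parallel and vanishes on $\Sigma$, so it is zero. The adjoint problem is $D^*\Psi=0$, with $\phi'$ and $\chi'$ exchanged in the homogeneous boundary conditions. We have $D=D_0-\half\tr h$ and $D^*=-D_0-\half\tr h$, where $h=\nabla e_0$ and $D_0$ is formed like $D$ from the intrinsic connection of $\Omega$. The map $J(\phi',\chi')=(-\overline{\chi'},\overline{\phi'})$ commutes with $SU(2)$ and anticommutes with $\sigma_1,\sigma_2,\sigma_3$, so $DJ=JD^*$. Thus $J$ takes solutions of the adjoint problem to solutions of the homogeneous problem, and they too are zero. As $\sigma_3\sigma_1$ and $\sigma_3\sigma_2$ are off-diagonal, the Fredholm alternative applies. It yields $\Psi$ after we subtract a smooth extension of the boundary data.
\end{proof}

\section{Positivity and rigidity}

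Fix a cone $u=u_1$, and let $L,\Lb$ be as in Section 2. On $S^2$ put
\begin{gather*}
E=\pa_\theta+i\csc\theta\,\pa_\psi,\qquad \mathring T=E+\half\cot\theta,\qquad P=\bar E-\half\cot\theta,\\
s=c+id,\qquad \lambda=l_1+il_2=\bar Es+2s\cot\theta .
\end{gather*}
Then $\dv E=\cot\theta$ and $\mathring T^*=-\bar E-\half\cot\theta$. A constant spinor $z\in\mathbb C^2$ on $\mathbb R^3$ has, in the polar frame along $S^2$, the components
\begin{align*}
\phi&=z_1e^{i\psi/2}\cos\tfrac\theta2+z_2e^{-i\psi/2}\sin\tfrac\theta2,\\
\mathring\chi&=-z_1e^{i\psi/2}\sin\tfrac\theta2+z_2e^{-i\psi/2}\cos\tfrac\theta2 .
\end{align*}
They satisfy
\begin{equation}\label{round}
\mathring T\phi=\mathring\chi,\qquad \mathring T^*\mathring\chi=\phi,\qquad P\phi=0,\qquad \bar P\mathring\chi=0 .
\end{equation}
We take $|z|^2=2$. Then $|\phi|^2=1+\xi\cdot n$ for a unit vector $\xi\in\mathbb R^3$, and every unit vector arises from some $z$.

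On the spheres $S_{u_1,r}$, choose $Z=e_1+ie_2$ so that $\nabla_LZ$ is a multiple of $L$ and $rZ\to E$ as $r\to\infty$. This means solving the linear equation $\pa_r(rZ)=-\half q^{-1}(\pa_rq)(rZ)$, whose coefficient is integrable at infinity. By \eqref{exp},
\begin{equation}\label{Z}
rZ=E-\frac sr\bar E+O(r^{-2}).
\end{equation}
The equation is tensorial, so $E\mapsto Z$ is a bundle isometry that is smooth across the poles. As $S^2$ has only one spin structure, it identifies spinors along $S^2$ with spinors along $S_{u_1,r}$. We may therefore define a smooth spinor along the cone by
\[
\Phi=(\phi,\chi),\qquad \chi=\frac2H\,T\phi ,
\]
with $\phi$ as above, independent of $r$. By \eqref{T} and \eqref{conn} it satisfies
\begin{equation}\label{LV}
\phi_Z=0,\qquad \phi_L=0 .
\end{equation}
The error terms below come from smooth tensors, so they are uniform on $S^2$, although we compute in the polar frame.

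\begin{lemma}\label{limit}
As $r\to\infty$,
\[
r^2\omega_\Phi(e_1,e_2)=2M\,(1+\xi\cdot n)+O(r^{-1}).
\]
\end{lemma}

\begin{proof}
By \eqref{torsion}, $\frac r4\g(\nabla_ZL,\Lb)=-\frac\lambda{2r}+O(r^{-2})$. Also $\dv(s\bar E)=\lambda-s\cot\theta$. Inserting \eqref{Z} in \eqref{T}, we find
\[
rT=\mathring T-\frac{sP+\lambda}r+O(r^{-2}),\qquad
rT^*=\mathring T^*+\frac{\bar s\bar P}r+O(r^{-2}).
\]
By \eqref{round}, the terms with $P$ and $\bar P$ drop out:
\begin{align*}
\chi&=e^{2\beta}rT\phi=\mathring\chi-\frac{\lambda\phi}r+O(r^{-2}),\\
rT^*\chi&=\phi-\frac{\mathring T^*(\lambda\phi)}r+O(r^{-2})
=\Big(1+\frac{\bar E\lambda+\lambda\cot\theta}r\Big)\phi+O(r^{-2}).
\end{align*}
The real part of $\bar E\lambda+\lambda\cot\theta$ is $\dv\Lambda$. So \eqref{density} and \eqref{H} give
\begin{align*}
r^2\omega_\Phi(e_1,e_2)&=r^2\re\big(\bar\phi\,T^*\chi\big)+\half r^2\Hb|\phi|^2\\
&=\big[(r+\dv\Lambda)+(-r+2M-\dv\Lambda)\big]|\phi|^2+O(r^{-1}).\qedhere
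\end{align*}
\end{proof}

\begin{lemma}\label{mono}
The function $Q_z(r)=\int_{S_{u_1,r}}\omega_\Phi$ is nondecreasing.
\end{lemma}

\begin{proof}
By \eqref{LV}, $\phi_L=0$ and $\phi_{e_2}=i\phi_{e_1}$. Hence \eqref{dw} gives
\[
d\omega_\Phi(L,e_1,e_2)=4\im(\overline{\phi_{e_1}}\,\phi_{e_2})+2\re(\overline{\chi_L}\,\phi_Z)=4|\phi_{e_1}|^2\ge0 .
\]
Apply Stokes' theorem on the cone between two spheres.
\end{proof}

\begin{theorem}\label{thm}
Let $(\LL,\g)$ be a vacuum spacetime satisfying \eqref{metric} and \eqref{exp} which contains a slice at time $u_0$. Then
\[
m_0(u)\ge|m(u)|\qquad\text{for all }u\le u_0 .
\]
If equality holds at some $u_1\le u_0$, then $M(u_1,\cdot)=0$ and the curvature of $\g$ vanishes on every slice at every time $\ge u_1$. In particular, $\g$ is flat in the region foliated by the slices \eqref{hyp}. If equality holds for all $u\le u_0$, then $\g$ is flat on the union of all slices.
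\end{theorem}

\begin{proof}
Let $u_1\le u_0$. By Lemmas \ref{cap} and \ref{compact}, $Q_z(R)\ge0$ for all large $R$. By Lemma \ref{limit},
\[
\lim_{R\to\infty}Q_z(R)=8\pi\big(m_0(u_1)+\xi\cdot m(u_1)\big).
\]
Choosing $z$ with $\xi\cdot m(u_1)=-|m(u_1)|$ proves the inequality.

Suppose that equality holds at $u_1$. For this $z$ the limit is zero, so Lemma \ref{mono} gives $Q_z(R)=0$ for all large $R$. By Lemma \ref{compact}, $\Phi$ is parallel along each of these spheres, and so $\omega_\Phi(e_1,e_2)=0$ at every point of them. Lemma \ref{limit} now gives $M(1+\xi\cdot n)=0$. Hence $M(u_1,\cdot)=0$.

The limit is therefore zero for {\it every} $z$, and again $Q_z(R)=0$ for all large $R$. Let $p$ lie on a slice at a time $\ge u_1$, and take $\Omega\ni p$ from Lemma \ref{cap}. Lemma \ref{compact}, applied to two independent values of $z$, gives two independent parallel spinors along $\Omega$. They form a basis at each point, so $R_{jk\mu\nu}=0$ whenever $e_j,e_k$ are tangent to $\Omega$. Since the Ricci tensor vanishes, the remaining components are $R_{0j0k}=\sum_{l=1}^3R_{ljlk}=0$. Thus the curvature vanishes at $p$. The last assertion follows by letting $u_1\to-\infty$.
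\end{proof}

In \cite{HYZ} the last conclusion is phrased as flatness of the region $\{u\le u_0\}$. It is drawn there from flatness along slices, so that region is understood to be swept out by slices. With the same understanding it is contained in Theorem \ref{thm}.

\section{Modified Bondi energy-momentum}

The modified mass aspect and energy-momentum of \cite{HYZ} are
\[
\mathcal M=M-\half\dv\Lambda,\qquad
\mathbf m_\nu(u)=\frac1{4\pi}\int_{S^2}\mathcal M(u,\cdot)\,n^\nu\,dS ,
\]
and we write $\mathbf m=(\mathbf m_1,\mathbf m_2,\mathbf m_3)$. For $u_1=u_0$, the proof of Theorem \ref{thm} uses smoothness across the poles only along the slices and for $u$ near $u_0$. In this section we assume it only along slices and near their times. Elsewhere the coefficients need only be smooth functions of $u$, $\theta\in[0,\pi]$ and $\psi\in[0,2\pi]$ which agree to second order at $\psi=0$ and $\psi=2\pi$. This is Condition A of \cite{HYZ}. Condition B asks in addition that $\int_0^{2\pi}c\,d\psi=0$ at $\theta=0$ and $\theta=\pi$.

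\begin{lemma}\label{same}
At any time at which the coefficients are smooth on $S^2$, or satisfy Conditions A and B, we have $\mathbf m_\nu=m_\nu$.
\end{lemma}

\begin{proof}
The field $\Lambda$ is the divergence of the trace-free tensor $\tau=\left(\begin{smallmatrix}c&d\\ d&-c\end{smallmatrix}\right)$, and the Hessian of $w=n^\nu$ is a multiple of the round metric. Hence $w\dv\Lambda=\dv(w\Lambda-\tau\operatorname{grad}w)$, which settles the smooth case. In general, the flux of this vector field through a circle of latitude is
\[
\int_0^{2\pi}\big[w(\sin\theta\,\pa_\theta c+2c\cos\theta+\pa_\psi d)-c\sin\theta\,\pa_\theta w-d\,\pa_\psi w\big]\,d\psi .
\]
At either pole it tends to $\pm2w\int_0^{2\pi}c\,d\psi$ by Condition A, and this is zero by Condition B.
\end{proof}

\begin{theorem}
Suppose that Condition A holds and that $\LL$ contains a slice at time $u_0$. Then $\mathbf m_0(u)\ge|\mathbf m(u)|$ for all $u\le u_0$. If equality holds for some $u\le u_0$, then $M(u_0,\cdot)=0$ and $\g$ is flat on every slice at time $u_0$. If it holds for all $u\le u_0$, then $\g$ is flat on the union of all slices. Under Condition B the same statements hold for $m_\nu$.
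\end{theorem}

\begin{proof}
The vacuum evolution equation for the mass aspect \cite{BBM,S,vdB} reads $\pa_u\mathcal M=-(\pa_uc)^2-(\pa_ud)^2$. Since $1+\xi\cdot n\ge0$, the function
\[
\mathbf m_0-|\mathbf m|=\min_{|\xi|=1}\frac1{4\pi}\int_{S^2}\mathcal M\,(1+\xi\cdot n)\,dS
\]
is nonincreasing in $u$. At the time of any slice it is nonnegative, by Lemma \ref{same} and Theorem \ref{thm}. If it vanishes at or before that time, it vanishes at that time, and the equality case of Theorem \ref{thm} applies. The last statement follows from Lemma \ref{same}.
\end{proof}

Since $M(u_0,\cdot)=0$ in the case of equality, the term $M(u_0,\cdot)/16r^4$ in the statement of \cite[Theorem 6.1]{HYZ} vanishes, and that theorem follows.

\end{document}
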